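\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Fbar}{\bar{\mathbb{F}}_q}
\newcommand{\Kbar}{\bar K}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Sb}{\mathbb{S}}
\newcommand{\Ab}{\mathbb{A}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\GL}{\operatorname{GL}}
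\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\ch}{\mathbf{e}}

\title{Galois Groups of $t$-Motives and of Frobenius Difference Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We use patching to solve the inverse Galois problem for $t$-motives and for rigid analytically trivial Frobenius difference equations. The solution covers all affine group schemes of finite type over $\Fq(t)$, reductive or not. Let $G^+$ denote the subgroup of a smooth connected group $G$ that is generated by affine lines. Then $G$ is the Galois group of a $t$-motive if and only if $G/G^+$ is a quotient of the Weil restriction of $\Gm$ from a finite, possibly inseparable, extension of $\Fq(t)$. If arbitrary singularities are allowed, the groups that occur are exactly the smooth connected unirational ones.
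\end{abstract}
\maketitle

\section*{Introduction}

Anderson's $t$-motives (\cite{And}) play the role of motives in the arithmetic of function fields. Concretely, a $t$-motive is a linear difference equation for the Frobenius map, with one finite singular point $t=\theta$ and with a fundamental solution matrix that converges on the unit disc. Papanikolas (\cite{Pap}) attached to it a Galois group over $Q=\Fq(t)$, whose dimension is the transcendence degree of the field of periods. The inverse problem asks which groups arise in this way. It is the function field counterpart of Serre's questions on motivic Galois groups (\cite{Ser94}; see \cite{Yun} for exceptional groups). An added difficulty is that $Q$ is imperfect. Unipotent groups over $Q$ have nontrivial forms, and the unipotent radical of a group need not be defined over $Q$.

These Galois groups are known to be smooth and connected (\cite{Pap}, \cite{HJ}). They have been computed for many families, among them Drinfeld modules (\cite{Pin1}), their logarithms (\cite{CP}), and hyperderivatives of periods (\cite{MN}). For mixed $t$-motives they agree with Pink's Hodge groups (\cite{Pin2}, \cite{HJ}). The inverse problem was taken up by Maier (\cite{Mai}) for Frobenius equations with arbitrary singularities, also called pre-$t$-motives. She realized every simply connected semisimple group that is defined over $\Fq$, after replacing $q$ by a power. Over a $t$-adically complete base field there is a general solution due to Matzat, but it relies on $t$-adic limits and does not pass to rational function fields (see the introduction of \cite{Mai}).

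We give a complete answer for both classes of equations. For a smooth connected affine group $G$ over $Q$, let $G^+$ be the normal subgroup generated by the images of all morphisms $\Ab^1\to G$ that are defined over the separable closure and send $0$ to $1$. For a finite extension $L/Q$, possibly inseparable, write $\Sb_L=\Res_{L/Q}\Gm$.

\begin{thm*}[Theorem~\ref{main}]
Let $r\ge1$, and let $\theta_1,\dots,\theta_r$ be distinct elements of $\theta+\Fbar$. An affine group scheme $G$ of finite type over $Q$ is the Galois group of a Frobenius equation whose finite singular points lie among $\theta_1,\dots,\theta_r$ if and only if $G$ is smooth and connected and $G/G^+$ is a quotient of $\Sb_L^r$ for some $L$.
\end{thm*}

The case $r=1$ solves the inverse problem for $t$-motives (Corollary~\ref{tmot}). Letting $r$ vary shows that the Galois groups of pre-$t$-motives are the unirational groups (Corollary~\ref{pret}). The condition is restrictive even for unipotent groups. Every split unipotent group occurs for $r=1$, some forms of $\Ga$ never occur, and some unipotent groups need arbitrarily many singular points (Example~\ref{examples}). Our equations are defined over a finite extension of $\Fq(\theta)$, whose degree we do not control.

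The key idea comes from the work of Harbater, Hartmann and Maier on differential Galois groups (\cite{HHM}). One builds a fundamental solution matrix locally out of simple building blocks and makes it global by a matrix factorization. An intersection property then shows that the resulting equation is rational. We carry this out for Frobenius equations, using the same patching fields (\cite{HH}). As in \cite{HHM}, the additive building blocks exist only over a finite extension. We bring them down to $Q$ by a second factorization, on a small disc around $\theta_1$ over which that extension splits.

Two further problems arise here. First, $G$ need not be generated by copies of $\Ga$ and $\Gm$ over any separable extension. We show that the groups $\Sb_L$ are the right replacement for $\Gm$, and the same analysis yields the obstruction. Second, patching produces equations with transcendental coefficients. We approximate them by algebraic ones, and show that the Galois group does not shrink by a compactness argument with Frobenius kernels.

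Several ingredients have earlier sources. What we call the loop of an equation represents its Hodge--Pink lattice (\cite{Pin2}). Proposition~\ref{prescribe} is a form of the \'etaleness of period maps (cf.\ \cite{Har}), and Proposition~\ref{approx} uses the openness of uniformizability (cf.\ \cite{BH}). The use of higher derivations to bound Galois groups follows \cite{MvdP}. The lemmas on wound groups in Section~\ref{wound} are close to results of Achet (\cite{Ach}) and Rosengarten (\cite{Ros}), and Lemma~\ref{H1} is also found in \cite{LZ}. We prove the forms that we need.

\medskip
{\bf Organization of the manuscript:} Section~1 collects facts about Frobenius equations and their Galois groups. Section~2 develops patching for these equations, including the passage to algebraic coefficients. Section~3 studies the quotient $G/G^+$ and constructs the building blocks. Section~4 proves the two directions of the main theorem and derives its consequences.

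\section{Galois theory of Frobenius equations}

Let $q$ be a power of a prime $p$. Write $Q=\Fq(t)$, $Q_\infty=\Fq((1/t))$, $K=\Fq(\theta)$ and $K_\infty=\Fq((1/\theta))$, and let $Q^s$ be a separable closure of $Q$. Let $\mathbb C_\infty$ be the completion of an algebraic closure of $K_\infty$, and let $\Kbar$ be the algebraic closure of $K$ in it. The ring of power series in $t$ over $\mathbb C_\infty$ that converge for $|t|\le1$ is denoted by $\TT$, and its fraction field by $\LL$. The \textbf{twist} $f^{(i)}$ of a function $f$ is obtained by raising its coefficients to the power $q^i$. The twist-invariant elements of $\TT$ and $\LL$ are $\Fq[t]$ and $Q$. Unless otherwise stated, a \textbf{group} is a smooth connected affine group scheme over $Q$.

\begin{Def}
A \textbf{Frobenius equation} is a pair of matrices $\Phi\in\GL_n(\Kbar(t))$ and $\Psi\in\GL_n(\LL)$ with $\Psi=\Phi\Psi^{(1)}$. A point is \textbf{singular} if $\Phi$ or $\Phi^{-1}$ has a pole there. The singular points in $\Kbar\smallsetminus\Fbar$ are called \textbf{legs}.
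\end{Def}

These are the rigid analytically trivial pre-$t$-motives of \cite{Pap}; the trivialization used there is our $\Psi^{(1)}$. By \cite[\S\S4.2--4.3]{Pap}, the Zariski closure of $\Psi$ in $\GL_{n,\Kbar(t)}$ is a right torsor under a closed subgroup $\Gamma_\Psi\le\GL_{n,Q}$, and $\Gamma_\Psi$ is smooth and geometrically connected. It is the \textbf{Galois group} of the equation.

The Tannakian category of \textbf{$t$-motives} (\cite[\S3.4]{Pap}) is generated by the rigid analytically trivial Anderson $t$-motives. These give Frobenius equations with $\Phi\in\GL_n(\Kbar[t,(t-\theta)^{-1}])$. Conversely, consider a Frobenius equation with $\Phi$ of this form. For large $s$, the matrix $(t-\theta)^s\Phi$ is polynomial and its inverse vanishes at infinity. Division with remainder then shows that it defines an Anderson $t$-motive (cf.\ \cite{Tae}). So $\Phi$ defines a $t$-motive, and $\Gamma_\Psi$ is its motivic Galois group (\cite[Thm.~4.5.10]{Pap}).

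Let $\Bc=\Kbar\otimes_{\Fq}Q$. This is a principal ideal domain with maximal ideals $(t-\xi)$ for $\xi\in\Kbar\smallsetminus\Fbar$. The \textbf{orbit} of such a point $\xi$ is the infinite set $\{\xi^{q^i}\mid i\in\mathbb Z\}$.

\begin{lem}\label{galois}
Let $(\Phi,\Psi)$ be a Frobenius equation with Galois group $\Gamma$, and let $H\le\GL_n$ be a closed subgroup scheme over $Q$.
\begin{enumerate}[(a)]
\item $\Gamma\le H$ if and only if the point $\Psi H$ of $\GL_n/H$ is $\Kbar(t)$-rational. In particular, a line $Qv$ in a representation of $\GL_n$ is $\Gamma$-stable if and only if $\Psi v$ is a multiple of a vector over $\Kbar(t)$.
\item If $\Gamma\le H$ and the legs lie in distinct orbits, then $\Psi H\in(\GL_n/H)(\Bc)$.
\item $\Gamma$ is the Galois group of an equation whose legs lie in distinct orbits.
\item Every quotient of $\Gamma$ is the Galois group of an equation whose finite singular points lie among those of $\Phi$.
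\end{enumerate}
\end{lem}

\begin{proof}
Part (a) is immediate from the torsor property.

For (b), the point $x=\Psi H$ is regular at all but finitely many maximal ideals of $\Bc$, and $x=\Phi x^{(1)}$. So if $\xi$ is not a leg, then $x$ is regular at $\xi$ if and only if it is regular at $\xi^{1/q}$. Each orbit contains at most one leg. Hence irregularity at one point would spread to infinitely many.

For (c), let $\xi$ be a leg. Choose $A\in\GL_n(\Bc[(t-\xi)^{-1}])$ such that $A\Phi$ is invertible at $\xi$. Replacing $(\Phi,\Psi)$ by $(A\Phi(A^{(1)})^{-1},A\Psi)$ removes the leg $\xi$ and can create only the leg $\xi^q$. Repeating this merges the legs in each orbit.

For (d), every representation of $\Gamma$ is a subquotient of a direct sum $V$ of tensor products of the standard representation and its dual. By (a), $\Psi$ carries $\Gamma$-stable subspaces of $V$ to subspaces defined over $\Kbar(t)$. Choose a $Q$-basis adapted to the former and a $\Kbar[t]$-basis adapted to the latter. Then $\Psi$ and $\Phi$ act on $V$ by block triangular matrices. The relevant diagonal blocks form the required equation.
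\end{proof}

\section{Application of patching to Frobenius equations}\label{patch}

From now on, $\theta_1,\dots,\theta_r$ are distinct elements of $\theta+\Fbar$ with $r\ge1$. We write $z_i=t-\theta_i$ and $u=1/t$. Let $E=\kappa((\pi))\subset\mathbb C_\infty$ be a finite extension of $K_\infty$ that contains the $\theta_i$. Consider the rings
\[
R_P=\kappa[[u,\pi]],\qquad R_U=\kappa[t][[\pi]],\qquad R_\wp=\kappa((u))[[\pi]],
\]
with fraction fields $F_P,F_U\subset F_\wp$. Twisting acts on all of them, and $R_U\subset\TT$. The elements of $R_P[1/\pi]$ are the bounded analytic functions on the disc $\{|t|>1\}\cup\{\infty\}$.

\begin{thm}[\cite{HH}]\label{HH}\
\begin{enumerate}[(a)]
\item \underline{Factorization:} Every matrix in $\GL_n(R_\wp)$ that is congruent to $1$ modulo $\pi$ has the form $B^{-1}\Psi$ with $B\in\GL_n(R_P)$ and $\Psi\in\GL_n(R_U)$.
\item \underline{Intersection:} $F_P\cap F_U=E(t)$ inside $F_\wp$.
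\end{enumerate}
\end{thm}

Part (a) follows by successive approximation from $\kappa((u))=\kappa[t]+\kappa[[u]]$. Part (b) is \cite[Prop.~6.3]{HH}.

\begin{Def}
Let $\Rc=R_P[1/\pi,\,t,\,1/z_1,\dots,1/z_r]\subset F_\wp$, and let $G\le\GL_n$ be a group. A \textbf{local equation} for $G$ is a matrix $\Phi_P\in G(\Rc)\cap\GL_n(R_\wp)$ that is congruent to $1$ modulo $\pi$. A matrix is \textbf{$D$-bounded} if it and its inverse have poles of order at most $D$ at $\infty$ and at $\theta_2,\dots,\theta_r$.
\end{Def}

No bound is imposed at $\theta_1$. For a local equation, the product
\[
\Psi_P=\Phi_P\Phi_P^{(1)}\Phi_P^{(2)}\cdots
\]
converges in $\GL_n(R_\wp)$ to a point of $G$ with $\Psi_P=\Phi_P\Psi_P^{(1)}$. On a circle $|t|=\varrho$, the norm of $\Phi_P^{(i)}-1$ is the $q^i$-th power of the norm of $\Phi_P-1$ on $|t|=\varrho^{1/q^i}$. For large $i$ the latter norm is bounded by a constant less than $1$. So the product also defines a meromorphic function on $|t|>1$, which is holomorphic and invertible for $1<|t|<|\theta|$. We call its Laurent expansion $Y_i\in G(E((z_i)))$ the \textbf{loop} of $\Phi_P$ at $\theta_i$.

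\begin{thm}\label{patching}
Let $\Phi_P$ be a $D$-bounded local equation for $G$. There is a matrix $B\in\GL_n(R_P)$ such that $\Psi=B\Psi_P$ has the following properties.
\begin{enumerate}[(a)]
\item $\Psi\in\GL_n(R_U)$, and $\Psi^{\pm1}$ converge for $|t|<|\theta|$.
\item $\Phi=\Psi(\Psi^{(1)})^{-1}$ lies in $\GL_n(E[t,1/z_1,\dots,1/z_r])$ and is $D$-bounded.
\item The point $\Psi G$ of $\GL_n/G$ is $E(t)$-rational.
\end{enumerate}
\end{thm}

\begin{proof}
Choose $B$ by factorization. The matrices $(B\Psi_P)^{\pm1}$ are power series in $t$ that converge on $1<|t|<|\theta|$, which gives (a). We have $\Phi=B\Phi_P(B^{(1)})^{-1}$, so the entries of $\Phi^{\pm1}$ lie in both $R_U$ and $\Rc$. After multiplication by a power of $z_1\cdots z_r$, they are power series in $t$ with a pole of finite order at infinity, that is, polynomials. Since $B$ is invertible on $|t|>1$ and at $\infty$, this gives (b). Finally, $\Psi G=BG$ is rational over both $F_U$ and $F_P$. So (c) follows from the intersection property.
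\end{proof}

\subsection{Prescribing the loop}
Write $z=z_1$, and fix $\tau\in|E^\times|$ with $\tau<1$. Let $A_+$ and $A$ be the Banach algebras of analytic functions on the disc $|z|\le\tau$ and on the circle $|z|=\tau$. Then $A=A_+\oplus A_-$, where $A_-$ consists of the series in negative powers of $z$.

\begin{prop}\label{prescribe}
Let $N$ be a smooth connected normal subgroup of $G$. Let $\Phi_0$ be a $D$-bounded local equation for $G$, with loop $Y^0$ at $\theta_1$. If $Y'\in N(A_+[1/z])$ is sufficiently close to $1$ in $N(A)$, then there is a $D$-bounded local equation $\Phi_P\in N(\Rc)\Phi_0$ whose loop at $\theta_1$ lies in $N(E[[z]])\,Y^0Y'$.
\end{prop}

\begin{proof}
Let $l=\dim N$. Choose \'etale coordinates on $N$ at $1$, and let $\ch(X_1,\dots,X_l)$ be the matrix of power series that inverts them. After rescaling the coordinates by a power of $u$, the coefficients of $\ch$ lie in $\Fq[[u]]$. Thus $\ch$ identifies a neighborhood of $0$ in $A^l$ with a neighborhood of $1$ in $N(A)$.

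For $x\in A_-^l$ with $\|x\|<1$, the matrix $\ch(x)$ is analytic on $\Omega=\{|t|>1,\ |z|\ge\tau\}\cup\{\infty\}$, and $\|\ch(x)-1\|\le\|x\|$ there. Put
\[
\Pi_x=\prod_{i\ge1}(\ch(x)\Phi_0)^{(i)}\in G(A_+),
\]
so that $Y^0=\Phi_0\Pi_0$. Twisting is additive and raises norms to the $q$-th power. Hence $\|\Pi_x-\Pi_{x'}\|$ is at most a constant times $\|x-x'\|^q$. Consider the map
\[
A_+^l\times A_-^l\to N(A),\qquad (y,x)\mapsto \ch(y)\,\ch(x)\,\Phi_0\Pi_x\,(Y^0)^{-1},
\]
defined near the origin. In coordinates it equals $y+x$ plus a term whose Lipschitz constant tends to $0$ at the origin. By the contraction principle, its image contains a neighborhood of $1$. So there are small $y$ and $x$ with
\[
\ch(y)\,\ch(x)\,\Phi_0\Pi_x=Y^0Y'.
\]

This equation shows that $\ch(x)^{\pm1}$ have entries in $A_+[1/z]$. By the Mittag-Leffler decomposition, a bounded analytic function on $\Omega$ is the sum of an element of $R_P[1/\pi]$ and an element of $A_-$. For the entries of $\ch(x)^{\pm1}$, the second summand is therefore a polynomial in $1/z$. Hence $\ch(x)\in N(\Rc)$. This matrix is congruent to $1$ modulo $\pi$, and it is invertible at $\infty,\theta_2,\dots,\theta_r$. So $\Phi_P=\ch(x)\Phi_0$ is as required.
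\end{proof}

\subsection{Passage to algebraic coefficients}
We say that a sequence in $E((z_i))$ \textbf{converges} if the pole orders are bounded and each coefficient converges.

\begin{prop}\label{approx}
Let $\Phi_P$ be a $D$-bounded local equation for $G$, with loops $Y_i$. Then there are Frobenius equations $(\Phi_j,\Psi_j)$ for $j\ge1$, and elements $Y_{j,i}\in G(E((z_i)))$, such that:
\begin{enumerate}[(a)]
\item $\Phi_j\in\GL_n(\Kbar[t,1/z_1,\dots,1/z_r])$ is $D$-bounded, and its Galois group $H_j$ lies in $G$.
\item The expansion of $\Psi_j$ at $\theta_i$ lies in $\GL_n(E[[z_i]])\,Y_{j,i}$, and $Y_{j,i}^{\pm1}\to Y_i^{\pm1}$ as $j\to\infty$.
\item $Y_{j,i}\in G(E'[[z_i]])\,H_j(E'((z_i)))$ for a finite separable extension $E'/E$ depending on $j$.
\end{enumerate}
\end{prop}

\begin{proof}
Take $B,\Psi,\Phi$ from Theorem~\ref{patching}. By Chevalley's theorem, $G$ is the stabilizer of a line $Qv$ in a representation of $\GL_n$ that is defined over $\Fq$. We take $v$ to be a primitive vector over $\Fq[t]$. The vector $\Psi v$ is proportional to a primitive vector $w$ over $E[t]$. Comparing primitive vectors gives
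\begin{equation}\label{structure}
\Phi w^{(1)}=c\,g\,w,\qquad c\in E^\times,\quad g=z_1^{d_1}\cdots z_r^{d_r}.
\end{equation}
Moreover $\Psi^{-1}w=fv$ with $f\in\TT^\times$ and $f^{(1)}=cgf$.

Fix $g$, the degree of $w$, and a bound for the poles of $\Phi^{\pm1}$ at $\theta_1$. Then the solutions $(\Phi,w,c)$ of (\ref{structure}) with $\Phi$ being $D$-bounded are the points of an affine scheme of finite type over $E\cap\Kbar$. This field is the fraction field of an excellent henselian discrete valuation ring, and its completion is $E$. By Greenberg's theorem (\cite{Gre}), the points over $E\cap\Kbar$ are dense among the $E$-points. So there are algebraic solutions $(\Phi_j,w_j,c_j)$ that tend to $(\Phi,w,c)$. We discard finitely many $j$ as needed.

Choose $\varrho$ with $\varrho<|\theta|<\varrho^q$. Then $M_j=\Psi^{-1}\Phi_j\Psi^{(1)}$ tends to $1$ on $|t|\le\varrho$. Hence $\Psi_j=\Psi M_jM_j^{(1)}M_j^{(2)}\cdots$ converges there, satisfies $\Psi_j=\Phi_j\Psi_j^{(1)}$, and tends to $\Psi$. It follows that $\Psi_j^{(1)}\to\Psi^{(1)}$ on $|t|\le\varrho^q$. So $\Psi_j^{\pm1}\to\Psi^{\pm1}$ over each $E((z_i))$.

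Put $f_j=f\prod_{i\ge0}(c/c_j)^{q^i}$, so that $f_j^{(1)}=c_jgf_j$. The vector $f_j^{-1}\Psi_j^{-1}w_j$ is twist-invariant and tends to $v$. Since $\Fq[t]$ is discrete in $\TT$, it equals $v$ for large $j$. Thus $\Psi_jv$ is proportional to $w_j$, and (a) follows from Lemma~\ref{galois}(a).

The points $\Psi_jG=[w_j]$ tend to $[w]=BG$ in $(\GL_n/G)(E[[z_i]])$. The map $\GL_n\to\GL_n/G$ is smooth. By the implicit function theorem, they lift to matrices $B_j\in\GL_n(E[[z_i]])$ that tend to $B$. Then $Y_{j,i}=B_j^{-1}\Psi_j$ satisfies (b).

By Lemma~\ref{galois}(b), the point $\Psi_jH_j$ is regular at $\theta_i$. Since $H_j$ is smooth, this point lifts to $\GL_n(E'[[z_i]])$ for a finite separable extension $E'$. This gives (c).
\end{proof}

\section{Constructing local equations}

For a group $G$, the subgroup $G^+$ defined in the introduction is smooth, connected, normal, and defined over $Q$. Finitely many affine lines generate it. So there is a dominant morphism $\Ab^d\to G^+$ that sends $0$ to $1$ and is defined over a finite separable extension of $Q$. We call $G$ \textbf{wound} if $G^+=1$. The groups $\Sb_L$ are wound.

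For $L\subseteq L'$, the norm $\Sb_{L'}\to\Sb_L$ is surjective, because it is surjective on $Q^s$-points. So any product $\Sb_{L_1}\times\dots\times\Sb_{L_r}$ is a quotient of some $\Sb_L^r$.

\subsection{Wound groups}\label{wound}
We use the following standard facts from \cite[\S2.1 and Appendix~B]{CGP}.

\begin{lem}\label{CGP}\
\begin{enumerate}[(a)]
\item Let $C$ be the centralizer of a maximal torus of $G$, and let $N$ be a smooth connected normal subgroup of $G$. Then $C$ is nilpotent, and $C\cap N$ is smooth and connected. Over $Q^s$ there are split unipotent subgroups $U_\pm\le N$ such that $U_-\times(C\cap N)\times U_+\to N$ is an open immersion. In particular $G=G^+C$, and wound groups are nilpotent.
\item If $C$ is nilpotent with maximal torus $T$, then $C^+$ is split unipotent and $C/TC^+$ is wound unipotent.
\item A wound group $W\ne1$ has a smooth connected central subgroup $Z\ne1$ such that $W/Z$ is wound and $Z$ is either a torus or killed by $p$.
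\item A wound commutative group killed by $p$ is a hypersurface $P+P'=0$ in some $\Ga^n$. Here $P=\sum c_ix_i^{p^{d_i}}$ has no nontrivial zero in $Q^n$, and $P'$ is additive of degree less than $p^{d_i}$ in each $x_i$.
\end{enumerate}
\end{lem}

In this subsection and the next, fix $\xi\in\Kbar\smallsetminus\Fbar$ and put $z=t-\xi$, $\Oc=\Kbar[[z]]$ and $\Kc=\Kbar((z))$. The inclusion $Q\subset\Oc$ extends to $Q^s$ by Hensel's lemma.

\begin{lem}\label{finite}
If $W$ is wound and unipotent, then $W(\Oc)$ has finite index in $W(\Kc)$.
\end{lem}

\begin{proof}
Smooth surjections are surjective on $\Oc$-points. So by Lemma~\ref{CGP}(c) and induction, we may assume that $W$ is as in Lemma~\ref{CGP}(d). Let $d=\max d_i$. The elements $c_it^{lp^{d_i}}$ with $0\le l<p^{d-d_i}$ are linearly independent over $Q^{p^d}$, since $P$ has no nontrivial zero. The powers $t^l$ with $0\le l<p^d$ form a basis both of $Q$ over $Q^{p^d}$ and of $\Oc$ over $\Oc^{p^d}$. So the former elements are part of a basis of $\Oc$ over $\Oc^{p^d}$. For $x\in\Kc^n$ and $\nu\in\mathbb Z$, it follows that
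\begin{equation}\label{anis}
P(x)\in z^{\nu p^d}\Oc\iff x_i^{p^{d_i}}\in z^{\nu p^d}\Oc\ \text{ for all }i.
\end{equation}

Let $\mu=\min_ip^{d_i}\ord x_i$, and suppose $\mu<0$. Then $\ord P(x)<\mu+p^d$ by (\ref{anis}), while $\ord P'(x)\ge\mu/p$. Hence the points of $W(\Kc)$ have poles of bounded order.

Write the polar part of $x_i$ as $\sum_jb_{ij}z^{-j}$, with $j\ge1$ in a fixed finite range. By (\ref{anis}) with $\nu=0$, the polar parts of the elements $c_iz^{-jp^{d_i}}$ are linearly independent over $\Kbar$. So the equation of $W$ expresses each $b_{ij}^{p^{d_i}}$ as a linear combination of powers $b_{kl}^{p^e}$ with $e<d_k$. Such a system defines a finite scheme.
\end{proof}

Let $L/Q$ be finite, and let $\iota\colon L\to\Kbar$ be an $\Fq$-embedding with $\iota(t)=\xi$. Since $[Q:Q^p]=p$, we can write $L=Q(\alpha)$ with $\alpha\notin L^p$. Let $s=\iota(\alpha)$, and let $f$ be the minimal polynomial of $\alpha$ over $Q$.

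The ring $L\otimes_Q\Oc$ is a product of completed local rings of a smooth curve over $\Kbar$, on which $\alpha$ is a local coordinate. One of its closed points is $\iota$, and the ideal of that point is generated by
\[
\gamma_\iota=s-\alpha\in\Sb_L(\Kc).
\]
Thus the class of $\gamma_\iota$ modulo $\Sb_L(\Oc)$ does not depend on $\alpha$. Its norm $f(s)$ is a uniformizer of $\Oc$. So the embedding $Q(X)\to\Kc$ with $X\mapsto s$ induces the valuation of the closed point $f=0$.

\begin{lem}\label{generates}
A homomorphism $\varphi\colon\Sb_L\to G$ with $\varphi(\gamma_\iota)\in G(\Oc)$ is trivial.
\end{lem}

\begin{proof}
We may assume that $\varphi$ is surjective. The morphism $X\mapsto\varphi(X-\alpha)$ is defined away from $f=0$, and by hypothesis it extends to all of $\Ab^1$. So every geometric character of $G$ is constant on it. Products of elements $X_i-\alpha$ are dense in $\Sb_L$, so these characters are trivial and $G$ is unipotent. Then $\varphi$ kills $\Gm$. Hence $\varphi(X-\alpha)=\varphi(1-\alpha/X)$ is also regular at infinity, with value $1$. It is therefore constant, and $\varphi$ is trivial.
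\end{proof}

\begin{lem}\label{commutative}
Let $W$ and $Z$ be as in Lemma~\ref{CGP}(c). If $W/Z$ is a quotient of a product of groups $\Sb_L$, then $W$ is commutative.
\end{lem}

\begin{proof}
It suffices to show that every bimultiplicative morphism $b\colon\Sb_{L'}\times\Sb_L\to Z$ is trivial. If $Z$ is a torus, this follows from the rigidity of characters. Otherwise, $g\mapsto b(g,\gamma_\iota)$ is a homomorphism from $\Sb_{L'}(Q)$ to the finite group $Z(\Kc)/Z(\Oc)$. Its kernel is Zariski dense in $\Sb_{L'}$. For $g$ in the kernel, $b(g,\cdot)$ is trivial by Lemma~\ref{generates}.
\end{proof}

\begin{lem}[Rosenlicht]\label{rosenlicht}
Let $W$ be a commutative smooth connected affine group over a field $k$. Let $h$ be a rational map from $\mathbb P^1_k$ to $W$ with $h(\infty)=1$. Then there are a monic polynomial $\mathfrak m\in k[x]$ and a homomorphism
\[
\varphi\colon J_{\mathfrak m}=\Res_{(k[x]/\mathfrak m)/k}\Gm\to W
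\]
with $h(X)=\varphi(x-X)$. If $W$ is wound, then $\varphi$ factors through the product of the groups $\Res_{(k[x]/g)/k}\Gm$, where $g$ runs over the irreducible factors of $\mathfrak m$.
\end{lem}

\begin{proof}
By \cite[Ch.~III, Thm.~1]{Ser88}, $h$ has a modulus $\mathfrak m$, which we may take in $k[x]$. This means that for monic $g\in\bar k[x]$ prime to $\mathfrak m$, the product of the values of $h$ at the roots of $g$ depends only on $g$ modulo $\mathfrak m$. In each degree this product is a $k$-morphism in the coefficients of $g$. In large degree, reduction modulo $\mathfrak m$ is a smooth surjection onto $J_{\mathfrak m}$. So the product descends to $\varphi$. The last assertion holds because the kernel of the map to the stated product is an affine space.
\end{proof}

\begin{prop}\label{loops}
Let $W$ be wound and $Y\in W(\Kc)$. Then $Y\in W(\Oc)\,\varphi(\gamma_\iota)$ for some $L$, some $\iota$, and some homomorphism $\varphi\colon\Sb_L\to W$.
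\end{prop}

\begin{proof}
Suppose first that $W$ is commutative. Since $W$ is smooth and $W(\Oc)$ is open, we may take $Y$ to be defined over the henselization of $\Kbar(t)$ at $z$. So $Y\in W(F')$, where $K'/\Fq(\xi)$ is finite and $F'\subset K'((z))$ is a finite extension of $K'(t)$. Choose $L$ and $\iota$ with $\iota(L)=K'$, and take $\alpha,s,f$ as above. Then $F'$ is a function field in one variable over $Q$.

Choose $s'\in F'$ with $s'\equiv s\pmod{z^2}$, having a pole at each of the other places of $F'/Q$ where $Y$ is not regular. Then $f(s')$ is a uniformizer, and the completion of $Q(s')$ at $f(s')=0$ is $K'((z))$. In particular, $F'/Q(s')$ is separable. The trace $h\in W(Q(s'))$ of $Y$ is the product of the local traces at the places above $f(s')=0$. One of these is $Y$, and the others are integral. So $h\in W(\Oc)Y$. Also $s'-\alpha\in\Sb_L(\Oc)\gamma_\iota$.

Apply one fractional linear transformation over $Q$ to both $s'$ and $\alpha$, and multiply $h$ by a constant. We may then assume that $h(\infty)=1$. Now apply Lemma~\ref{rosenlicht}. The factors with $g\ne f$ contribute elements of $W(\Oc)$, because $g(s')$ is a unit. The factor $g=f$ gives the required homomorphism.

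In general, use induction on the dimension, with $Z$ as in Lemma~\ref{CGP}(c). After multiplying $Y$ by an element of $W(\Oc)$, we may assume that its image in $W/Z$ is $\varphi(\gamma_\iota)$ for some $\varphi\colon\Sb_L\to W/Z$. The group $W'=W\times_{W/Z}\Sb_L$ is wound, and it is commutative by Lemma~\ref{commutative}. Apply the first case to $(Y,\gamma_\iota)\in W'(\Kc)$, and project to $W$.
\end{proof}

\subsection{The quotient $G/G^+$}

\begin{lem}\label{H1}
If $N$ is a solvable unirational group over $Q^s$, then $H^1(\Kc,N)=1$.
\end{lem}

\begin{proof}
The terms of the derived series are unirational, so we may assume that $N$ is commutative. It is then generated by finitely many rational curves through $1$. By Lemma~\ref{rosenlicht}, $N=J/N'$ for a product $J$ of groups $J_{\mathfrak m}$. We have $H^1(\Kc,J)=1$ by Hilbert's Theorem~90. The group scheme $N'$ is built by extensions from subgroup schemes of $\Ga$ and $\Gm$. The Brauer group of $\Kc$ vanishes, so the fppf cohomology group $H^2(\Kc,N')$ is trivial.
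\end{proof}

\begin{prop}\label{quotient}
Let $G$ be a group and $W=G/G^+$.
\begin{enumerate}[(a)]
\item $W$ is wound.
\item Suppose that $W$ is a quotient of $\Sb_L^r$. Then $G$ is a quotient of a group $\tilde G$ that fits in an exact sequence $1\to G^+\to\tilde G\to\Sb_{L'}^r\to1$ for some $L'$, where the surjection has a section as a morphism of $Q$-varieties.
\end{enumerate}
\end{prop}

\begin{proof}
Let $C$ be the centralizer of a maximal torus $T$. By Lemma~\ref{CGP}(a), $C\to W$ is surjective, and its kernel $C\cap G^+$ is unirational over $Q^s$. By Lemma~\ref{H1}, $C(\Kc)\to W(\Kc)$ is surjective. This map factors through the wound group $\bar C=C/C^+$.

(a) Let $\bar T$ be the image of $T$ in $W$. It splits over $\Kc$, so $(C/TC^+)(\Kc)\to(W/\bar T)(\Kc)$ is surjective. By Lemma~\ref{finite}, $(W/\bar T)(\Oc)$ has finite index in $(W/\bar T)(\Kc)$. Hence the unipotent group $W/\bar T$ contains no copy of $\Ga$ over $Q^s$. So it is wound, and so is $W$.

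(b) Let $\varphi_1,\dots,\varphi_r\colon\Sb_L\to W$ be the components of the given surjection. Lift $\varphi_i(\gamma_\iota)$ to $\bar C(\Kc)$ and apply Proposition~\ref{loops}. This gives a homomorphism $\psi_i\colon\Sb_{L_i}\to\bar C$. Let $W_i$ be its image in $W$. Then $\varphi_i(\gamma_\iota)$ is integral in $W/W_i$, so $\varphi_i(\Sb_L)\le W_i$ by Lemma~\ref{generates}. After composing with norms, we may assume that all $L_i$ equal one field $L'$. The $\psi_i$ then induce a surjection $\Sb_{L'}^r\to W$.

Since $C^+$ is split unipotent and $\bar C$ is affine, $C\to\bar C$ has a section as a morphism of varieties. So each $\psi_i$ lifts to a morphism to $C$. The product of these lifts gives a section for $\tilde G=G\times_W\Sb_{L'}^r$.
\end{proof}

\subsection{Building blocks}
We return to the notation of Section~\ref{patch}. The first building block accounts for $\Sb_L$. It is a local form of the equations with complex multiplication in \cite{And}.

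\begin{lem}\label{CM}
Let $\iota\colon L\to E$ be an $\Fq$-embedding with $\iota(t)=\theta_i$. There is an element of $\Sb_L(\Rc)$ that is congruent to $1$ modulo $\pi$, lies in $\Sb_L(E[[z_i]])\gamma_\iota$ at $\theta_i$, and is invertible at all other points with $1<|t|<\infty$.
\end{lem}

\begin{proof}
The embedding $\iota$ determines a place of $L$ above $\infty$, with completion $\kappa'((y))$. The ring $\kappa'[[y]]\otimes_{\Fq[[u]]}R_P$ is a product of copies of $\kappa[[y,\pi]]$, and $\iota$ singles out one of them. This gives a direct factor of $L\otimes_Q\Rc$. Take the element that is $1-\iota(y)/y$ in this factor and $1$ in the others. Its only zero is a simple zero at the point $\iota$. It is a unit in $L\otimes_Q\Rc$, because $y-\iota(y)$ divides $u-1/\theta_i$.
\end{proof}

The second building block provides polar parts for affine lines. They are chosen to behave like independent variables.

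\begin{lem}\label{generic}
Let $E_0=\kappa_0((\pi))$, let $\tilde Q$ be a subfield of $E_0[[z]]$, and let $d,\Delta\ge1$. There are vectors $a,a'\in\Fbar^d$ with the following property. For all $k\ge1$, all $c\in E_0^\times$, and every nonzero polynomial $P\in\tilde Q[X,X']$ in $2d$ variables of degree at most $\Delta$,
\[
\ord_zP\bigl(cz^{-k}(a+\pi a'),\,cz^{-k}a'\bigr)=-k\deg P.
\]
\end{lem}

\begin{proof}
Take the entries of $a$ and $a'$ to be $\zeta^{(\Delta+1)^i}$ for $0\le i<2d$, where $\zeta\in\Fbar$ has large degree over $\kappa_0$. Then the monomials of degree at most $\Delta$ in these entries are linearly independent over $\kappa_0$, and hence over $E_0$. Let $\bar P$ be the leading form of $P$ modulo $z$. It is nonzero because $\tilde Q$ is a field. The coefficient of $z^{-k\deg P}$ is $c^{\deg P}\bar P(a+\pi a',a')$, which is therefore nonzero.
\end{proof}

\section{The inverse Galois problem}

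\subsection{The obstruction}

\begin{thm}\label{necessary}
Let $(\Phi,\Psi)$ be a Frobenius equation with Galois group $\Gamma$. Suppose that its legs lie among points $\xi_1,\dots,\xi_r$ in distinct orbits. Then $\Gamma/\Gamma^+$ is a quotient of $\Sb_L^r$ for some $L$.
\end{thm}

\begin{proof}
By Proposition~\ref{quotient}(a), it suffices to show that every wound quotient $W$ of $\Gamma$ is a quotient of some $\Sb_L^r$. We use induction on $\dim W$. By the inductive hypothesis and Lemma~\ref{commutative}, $W$ is commutative.

By Lemma~\ref{galois}(b), the fiber of $\GL_n\to\GL_n/\Gamma$ over $\Psi\Gamma$ is a $\Gamma$-torsor $\Zc$ over $\Bc$. The point $\Psi$ is dense in its generic fiber. Away from the $\xi_i$, multiplication by $\Phi$ is an isomorphism $\Zc^{(1)}\to\Zc$. Trivialize both torsors over $\Kbar[[t-\xi_i]]$. Then this isomorphism is given by an element of $\Gamma(\Kbar((t-\xi_i)))$. Applying Proposition~\ref{loops} to its image in $W$, we obtain a homomorphism $\varphi_i\colon\Sb_{L_i}\to W$.

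Let $W'$ be the quotient of $W$ by the images of all the $\varphi_i$, and let $\Zc'$ be the induced $W'$-torsor. By construction, $\Phi$ induces an isomorphism $\Zc'^{(1)}\to\Zc'$ over all of $\Bc$. We claim that $W'=1$, which will prove the theorem. If not, then either $W'$ surjects onto $\Ga$ or $W'$ is a nontrivial torus.

In the first case, the induced $\Ga$-torsor over $\Bc$ is trivial. Let $y\in\LL$ be the value at $\Psi$ of a coordinate on it. Then $y-y^{(1)}\in\Bc$. Since $\Kbar$ is algebraically closed, $y-y^{(1)}=b-b^{(1)}$ for some $b\in\Bc$. So $y\in b+Q\subset\Kbar(t)$. This contradicts the density of $\Psi$.

In the second case, choose a nontrivial character of $W'$, defined over a finite separable extension $Q_1/Q$. It gives a $\Gm$-torsor over $\Bc_1=\Kbar\otimes_{\Fq}Q_1$ that is isomorphic to its twist. Let $J$ be the Jacobian over $\Fq$ of the smooth projective curve with function field $Q_1$. Then $\Pic(\Bc_1)=J(\Kbar)/J(\Fbar)$. Twisting fixes no nonzero element of this group, because $1-\mathrm{Frob}$ is an isogeny defined over $\Fq$. So the torsor is trivial.

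The value $y\in(\LL\otimes_QQ_1)^\times$ of a coordinate at $\Psi$ now satisfies $y=by^{(1)}$ with $b\in\Bc_1^\times$. The unit $b$ is the product of an element of $(\Fbar\otimes_{\Fq}Q_1)^\times$ and a locally constant function. By Lang's theorem, we can remove the second factor by rescaling the coordinate. Twisting permutes the extensions of the Gauss norm to $\LL\otimes_QQ_1$ and raises norms to the $q$-th power. So $y$ has norm $1$ for each of them. Its reduction $\bar y\in(\Fbar\otimes_{\Fq}Q_1)^\times$ satisfies $\bar y=b\bar y^{(1)}$. Thus $y/\bar y$ is twist-invariant, and so it lies in $Q_1$. Hence $y\in\Kbar(t)\otimes_QQ_1$, which again contradicts the density of $\Psi$.
\end{proof}

\subsection{Realization}
For a group scheme $H$, we write $H_{[m]}$ for its $m$-th Frobenius kernel. If $H$ is smooth, then $H_{[m]}$ has order $p^{m\dim H}$.

\begin{thm}\label{sufficient}
Let $G\le\GL_n$ be a group, and let $\pr\colon G\to\Sb_L^r$ be a surjection whose kernel $N$ is a group with $N=N^+$. Suppose that $\pr$ has a section as a morphism of varieties. Then there is a Frobenius equation with $\Phi\in\GL_n(\Kbar[t,1/z_1,\dots,1/z_r])$ and $\Gamma_\Psi=G$.
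\end{thm}

\begin{proof}
\noindent\textit{First step: the fixed data.}
Choose a dominant morphism $\rho\colon\Ab^d\to N$ with $\rho(0)=1$, defined over a finite separable extension $Q_1/Q$. Write $L=Q(\alpha)$ with $\alpha\notin L^p$. Choose embeddings $\iota_i\colon L\to\Kbar$ with $\iota_i(t)=\theta_i$, and put $s_i=\iota_i(\alpha)$.

Let $p^\nu$ be the inseparable degree of $L/Q$, so that $L$ is separable over $Q^{1/p^\nu}$. Choose a finite separable extension $E_0=\kappa_0((\pi))$ of $K_\infty^{1/p^\nu}$ that contains each $\iota_i(L)$, and also the image of an embedding of $Q_1$ with $t\mapsto\theta_1$. Then $s_i\notin E_0^p$. Indeed, $\iota_i(L)$ is separable over $\Fq(s_i)$, and it contains $\theta_i^{1/p^\nu}$, which is not in $E_0^p$. Hence $ds_i/d\pi\ne0$.

Write $z=z_1$. By Hensel's lemma, $Q_1$ embeds over $Q$ into the ring of series over $E_0$ that converge on a small disc $|z|\le\tau$. The inclusion $Q\subset E_0[[z]]$ extends continuously to $Q_\infty$. Let $\tilde Q\subset E_0[[z]]$ be the field $Q_1Q_\infty$, and let $\mathbf k$ be an algebraic closure of $\tilde Q$.

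View the function field $\mathbf k(N)$ as a subfield of $\mathbf k(X)=\mathbf k(X_1,\dots,X_d)$ via $\rho$. The elements of $\mathbf k(X)$ that are purely inseparable over $\mathbf k(N)$ form a finite extension of $\mathbf k(N)$. Let $p^e$ be its exponent. Then for $m\ge e$,
\begin{equation}\label{insep}
\mathbf k(N)\cap\mathbf k(X)^{p^m}\subseteq\mathbf k(N)^{p^{m-e}}.
\end{equation}
Fix an integer $m>e\dim N$ with $m\ge e$. Let $\Fc=Q[G_{[m]}]$. Let $V$ be the exterior algebra of $Q[(\GL_n)_{[m]}]$, on which $\GL_n$ acts by conjugation.

Lemma~\ref{CM}, applied to $\iota_1,\dots,\iota_r$ over $E_0$, gives a point of $\Sb_L^r(\Rc)$. Normalize the section of $\pr$ so that it sends $1$ to $1$, and apply it to this point. We obtain a local equation $\Phi_0$ for $G$, which is $D$-bounded for some $D$. Up to an integral factor, the image under $\pr$ of its loop at $\theta_i$ is $(1,\dots,\gamma_{\iota_i},\dots,1)$. Let $Y^0$ be its loop at $\theta_1$.

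In what follows, a \emph{constant} is a number that depends only on the data chosen so far.

\medskip
\noindent\textit{Second step: the equations.}
Choose $\Delta$ large enough for the polynomials $\rho(X)v$ with $v\in V$, and for the polynomials in (\ref{test}) below. Take $a,a'$ from Lemma~\ref{generic}, and let $E=E_0(a,a')=\kappa((\pi))$. Let $k$ be a multiple of $p^m$ that exceeds the constants $b$ and $b'$ found below. For a nonzero $c\in E_0^{p^m}$, put
\[
Y'=\rho\bigl(cz^{-k}(a+\pi a')\bigr)\in N(A_+[1/z]).
\]
If $c$ is small, Proposition~\ref{prescribe} gives a $D$-bounded local equation in $N(\Rc)\Phi_0$. Its loop at $\theta_1$ is
\[
Y=gY^0Y',\qquad g\in N(E[[z]]).
\]
Proposition~\ref{approx} now gives Frobenius equations $(\Phi_j,\Psi_j)$ with Galois groups $H_j\le G$, and loops $Y_{j,i}$. Write $Y_j=Y_{j,1}$. We will show that $H_j=G$ for all large $j$.

Both $\pr(Y_{j,i})$ and its inverse converge, and $L\otimes_QE((z_i))$ is a product of Laurent series fields. So the valuations of the components are eventually constant. That is, for large $j$,
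\begin{equation}\label{class}
\pr(Y_{j,i})\in\Sb_L^r(E[[z_i]])\cdot(1,\dots,\gamma_{\iota_i},\dots,1).
\end{equation}

Let $\Lambda=\mathbb F_p[\eps]/(\eps^{p^m})$. Let $\Dc\colon E((z_i))\to E((z_i))\otimes\Lambda$ be the continuous ring homomorphism that fixes $\kappa$ and $t$ and sends $\pi$ to $\pi+\eps$. It preserves integrality, and it extends uniquely to $E'((z_i))$ for $E'/E$ finite separable. It fixes $p^m$-th powers and all elements that are separable algebraic over $Q$. For a loop $y$ in $G$, put $\delta(y)=\Dc(y)y^{-1}$. This is a point of $G_{[m]}$, and
\begin{equation}\label{cocycle}
\delta(yy')=\delta(y)\cdot y\,\delta(y')\,y^{-1}.
\end{equation}

\medskip
\noindent\textit{Third step: for large $j$, the map $H_j\to\Sb_L^r$ is smooth and surjective.}
It suffices to show that it is surjective on Lie algebras. Let $\lambda=(\lambda_1,\dots,\lambda_r)$ be a $Q$-linear form on $\Lie\Sb_L^r=L^r$ that kills the image of $\Lie H_j$. The coefficient of $\eps$ in $\Dc$ is a $Q$-linear derivation $\partial$. Apply the logarithmic derivative for $\partial$ to (\ref{class}), and use Proposition~\ref{approx}(c). We find that
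\[
\lambda_i\bigl(\partial(s_i)(s_i-\alpha)^{-1}\bigr)
\]
has no pole at $z_i=0$. Here $\partial(s_i)=ds_i/d\pi\in E^\times$. So the rational function
\[
\lambda_i\bigl((X-\alpha)^{-1}\bigr)=\sum_{l\ge0}\lambda_i(\alpha^l)X^{-l-1}\in Q(X)
\]
is regular at the closed point defined by the minimal polynomial of $\alpha$. It has no other poles and vanishes at infinity. Hence it is zero, and $\lambda_i=0$.

It follows that $G=NH_j$ and that $H_j\cap N$ is smooth.

\medskip
\noindent\textit{Fourth step: for large $j$, the subgroup $(H_j)_{[m]}$ is normal in $G$.}
Let $\omega_j\in V$ be the exterior product of a basis of the ideal of $(H_j)_{[m]}$. It spans an $H_j$-stable line. Since $G=NH_j$, it suffices to show that $\omega_j\in V^N$.

By Lemma~\ref{galois}(a), $\Psi_j\omega_j$ is proportional to a primitive vector $w$ over $\Kbar[t]$. As in (\ref{structure}), $\Phi_jw^{(1)}$ is a scalar multiple of $z_1^{d_1}\cdots z_r^{d_r}w$. Since $\Phi_j$ is $D$-bounded, $|d_2|,\dots,|d_r|$ are bounded by a constant. Comparing degrees at infinity bounds $|d_1+\dots+d_r|$, and hence also $|d_1|$. The matrix $\Psi_j^{(1)}$ is invertible at $\theta_1$. So $\Psi_j\omega_j=\Phi_j\Psi_j^{(1)}\omega_j$ has order $d_1$ there. By Proposition~\ref{approx}(b), the pole order of $Y_j\omega_j$ is bounded by a constant.

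The group $G$ acts on $V^N$ through $\Sb_L^r$. By (\ref{class}), the pole order of $Y_j$ on $V^N$ is also bounded by a constant. Write $V=V^N\oplus V'$ as vector spaces, and let $\omega_j'$ be the component of $\omega_j$ in $V'$. Then the pole order of $Y_j\omega'_j$ is bounded by a constant.

Suppose that $\omega_j'\ne0$ for infinitely many $j$. Scaling by $Q^\times$ does not change pole orders, and $Q_\infty$ is locally compact. So we may assume that a subsequence of the $\omega_j'$ tends to a nonzero vector $\omega'\in V'\otimes Q_\infty$. The same bound holds for $Y\omega'$. Therefore $Y'\omega'=(gY^0)^{-1}Y\omega'$ has a pole of order at most a constant $b$. Since $k>b$, Lemma~\ref{generic} shows that $\rho(X)\omega'$ does not depend on $X$. As $\rho$ is dominant, $\omega'$ is fixed by $N$. This is a contradiction.

\medskip
\noindent\textit{Conclusion of the proof.}
Suppose that $H_j\ne G$ for infinitely many $j$, and restrict attention to these. The subgroup $I_j=(H_j\cap N)_{[m]}=(H_j)_{[m]}\cap N$ is normal in $G$. Since $H_j\cap N$ is smooth of dimension less than $\dim N$, the order of $I_j$ is at most $p^{m(\dim N-1)}$.

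By Proposition~\ref{approx}(c), formula (\ref{cocycle}) and the fourth step, the image of $\delta(Y_j)$ in $G_{[m]}/(H_j)_{[m]}$ is integral. By (\ref{class}), its image in $(\Sb_L^r)_{[m]}$ has poles bounded by a constant. The group scheme $G_{[m]}/I_j$ is a closed subgroup of the product of these two. Hence the pole order of $\phi(\delta(Y_j))$ is bounded by a constant, uniformly for $\phi\in\Fc^{I_j}=Q[G_{[m]}/I_j]$.

Grassmannians over $Q_\infty$ are compact. After passing to a subsequence, the $I_j$ have the same order, and both their ideals and the subspaces $\Fc^{I_j}$ converge. The limit of the ideals defines a subgroup scheme $I\le N_{[m]}$ over $Q_\infty$. It is normal in $G$, and
\begin{equation}\label{upper}
|I|\le p^{m(\dim N-1)}.
\end{equation}
The limit of the $\Fc^{I_j}$ is contained in $\Fc_\infty=(\Fc\otimes Q_\infty)^I$, and equals it because the dimensions agree. By continuity, the same pole bound holds for $\phi(\delta(Y))$ with $\phi\in\Fc_\infty$.

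By (\ref{cocycle}), $\delta(Y')$ is obtained from $\delta(Y)$ by left translations by $\delta(g)^{-1}$ and $\delta(Y^0)^{-1}$ and by conjugations by $g^{-1}$ and $(Y^0)^{-1}$. These operations preserve the span of $\Fc_\infty$. They raise pole orders by at most a constant, because $g$ is integral and $Y^0$ is fixed. So for all $\phi\in\Fc_\infty$, the pole order of $\phi(\delta(Y'))$ is at most a constant $b'$.

Now $\Dc$ fixes $c$, $z^k$, $a$, $a'$ and $Q_1$. Hence $\phi(\delta(Y'))$ is the value of
\begin{equation}\label{test}
\phi\bigl(\rho(X+\eps X')\rho(X)^{-1}\bigr)\in\tilde Q[X,X']\otimes\Lambda
\end{equation}
at $X=cz^{-k}(a+\pi a')$ and $X'=cz^{-k}a'$. Since $k>b'$, Lemma~\ref{generic} shows that (\ref{test}) does not depend on $X$ and $X'$. Setting $X'=0$ shows that it equals $\phi(1)$. Therefore $\rho(X+\eps X')\rho(X)^{-1}$ is a point of $I$.

Thus the composite $\Ab^d\to N\to N/I$ is invariant under translating any coordinate by $\eps$, where $\eps^{p^m}=0$. So it is a function of $X_1^{p^m},\dots,X_d^{p^m}$. By (\ref{insep}), we get $\mathbf k(N/I)\subseteq\mathbf k(N)^{p^{m-e}}$. Hence
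\[
|I|=[\mathbf k(N):\mathbf k(N/I)]\ge p^{(m-e)\dim N}.
\]
Since $m>e\dim N$, this contradicts (\ref{upper}).
\end{proof}

\subsection{The main theorem}

\begin{thm}\label{main}
Let $r\ge1$, and let $\theta_1,\dots,\theta_r$ be distinct elements of $\theta+\Fbar$. For an affine group scheme $G$ of finite type over $\Fq(t)$, the following are equivalent.
\begin{enumerate}[(i)]
\item $G$ is the Galois group of a Frobenius equation whose finite singular points lie among $\theta_1,\dots,\theta_r$.
\item $G$ is smooth and connected, and $G/G^+$ is a quotient of $\Sb_L^r$ for some finite extension $L/\Fq(t)$.
\end{enumerate}
\end{thm}

\begin{proof}
The $\theta_i$ are distinct and have the same absolute value, which exceeds $1$. So they lie in distinct orbits, and (i) implies (ii) by Theorem~\ref{necessary}. Conversely, assume (ii). Theorem~\ref{sufficient} realizes the group $\tilde G$ of Proposition~\ref{quotient}(b). Lemma~\ref{galois}(d) then realizes its quotient $G$.
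\end{proof}

\begin{cor}\label{tmot}
An affine group scheme $G$ of finite type over $\Fq(t)$ is the Galois group of a $t$-motive if and only if it is smooth and connected and $G/G^+$ is a quotient of some $\Sb_L$.
\end{cor}

\begin{proof}
The Galois group of any $t$-motive is a quotient of that of an Anderson $t$-motive, and the stated condition passes to quotients. Now apply Theorem~\ref{main} with $r=1$ and $\theta_1=\theta$.
\end{proof}

\begin{cor}\label{pret}
An affine group scheme $G$ of finite type over $\Fq(t)$ is the Galois group of a rigid analytically trivial pre-$t$-motive if and only if it is smooth, connected and unirational.
\end{cor}

\begin{proof}
By \cite[Thm.~1.6]{Ros}, a group is unirational over $Q$ if and only if it is unirational over $Q^s$. Suppose that $G$ occurs. By Lemma~\ref{galois}(c) and Theorem~\ref{necessary}, $G/G^+$ is a quotient of some $\Sb_L^r$. By Proposition~\ref{quotient}(b), $G$ is dominated by the variety $G^+\times\Sb_{L'}^r$, which is unirational over $Q^s$.

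For the converse, it suffices by Proposition~\ref{quotient}(a) and Theorem~\ref{main} to show that a wound unirational group $W$ is a quotient of a product of groups $\Sb_L$. By induction and Lemma~\ref{commutative}, $W$ is commutative. It is generated by finitely many rational curves through $1$, so Lemma~\ref{rosenlicht} applies.
\end{proof}

\begin{ex}\label{examples}
(a) Every split unipotent group satisfies $G=G^+$. So does every perfect group, because $G/G^+$ is nilpotent. All of these are Galois groups of $t$-motives. So is $\Res_{L/Q}\GL_n$ for every finite extension $L$, separable or not. If $G/G^+$ is a torus, condition (ii) says that its rational character group is generated by $r$ elements as a Galois module.

(b) Let $U=\Sb_{Q^{1/p}}/\Gm$, a unipotent group of dimension $p-1$ that is killed by $p$. Then $U(\Kc)/U(\Oc)\cong\mathbb Z/p$, so $U$ is wound. A homomorphism $\Sb_L^r\to U^d$ determines $r$ classes in $(\mathbb Z/p)^d$, namely the images of $\gamma_\iota$ under its $r$ components. If $r<d$, some nonzero $\mathbb F_p$-linear form $U^d\to U$ kills these classes. By Lemma~\ref{generates}, it then kills the image of the homomorphism. So $U^d$ satisfies (ii) if and only if $d\le r$. In particular, $U$ is the Galois group of a $t$-motive and $U\times U$ is not.

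(c) Let $p>2$, and let $W$ be the form of $\Ga$ defined by $y^p=x+tx^p$. Over $\Kc$ this equation reads $x=(y-\xi^{1/p}x)^p-zx^p$. If $x$ had a pole of order $l\ge1$, the right side would have a pole of order at least $pl-1>l$. So $W(\Kc)=W(\Oc)$. Hence $W$ is wound, and by Lemma~\ref{generates} every homomorphism $\Sb_L\to W$ is trivial. Thus $W$ is not the Galois group of any Frobenius equation.
\end{ex}

\begin{rem}
Suppose that $G=G^+$, and fix a faithful representation $G\le\GL_n$. The proof of Theorem~\ref{sufficient} then applies with $r=1$ and $\theta_1=\theta$, with the trivial group in place of $\Sb_L$, and with $\Phi_0=1$ and $D=0$. It gives an equation of rank $n$ with $\Gamma_\Psi=G$ for which $\Phi$ is invertible at infinity. So the resulting $t$-motive is pure of weight zero, and it realizes the given representation of $G$.
\end{rem}

\end{document}
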